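\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\mc}{\m^c}
\newcommand{\Zp}{\Z_p}
\newcommand{\Zpx}{\Z_p^\times}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\Tm}{\T_{\m}}
\newcommand{\Tcm}{\T^c_{\mc}}
\newcommand{\Leis}{L_{\eis}}
\newcommand{\fk}{\text{\rm(Good Eisen)}}
\newcommand{\gor}{\text{\rm(Goren)}}
\newcommand{\cgor}{\text{\rm(Cusp Goren)}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
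\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\eis}{eis}

\title{Modular units and $\mu$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella\"iche and Pollack proved that, under Gorenstein hypotheses, a generator of the Eisenstein ideal divides the two-variable $p$-adic $L$-function of a residually reducible Hida family, and so bounds the $\mu$-invariants in the family from below. Their proof, like the later one of Pollack and Wake, rests on Ohta's $\Lambda$-adic Eichler--Shimura theory. We give a short proof, in the same generality, which does without it. We show that the Hecke operator which reads off the constant term of a weight two form is non-zero on mod $p$ modular symbols. This comes down to Gauss's lemma for the $q$-expansion of a modular unit.
\end{abstract}

\maketitle

\section{Introduction}

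\subsection{Setting the stage}
The even period polynomial of Ramanujan's form $\Delta$ is proportional to
$$
36(z^{10}-1)-691\,z^2(z^2-1)^3 .
$$
Modulo $691$ only the first term survives, and that term comes from the cusps. So the congruence between $\Delta$ and the Eisenstein series of weight $12$ is also a congruence of modular symbols, and it makes the even part of the $691$-adic $L$-function of $\Delta$ divisible by $691$. The main theorem of Bella\"iche and Pollack \cite{BP} extends this to Hida families.

We recall their setting. Let $p\geq 5$ be a prime and $N$ a positive integer with $p\nmid N\varphi(N)$. Write $\T$ for Hida's ordinary Hecke algebra of tame level $\Gamma_1(N)$ and $\T^c$ for its cuspidal quotient. The Eisenstein ideal $\I\subseteq\T$ is generated by $T_\ell-1-\langle\ell\rangle\ell^{-1}$ for $\ell\nmid Np$ and $U_\ell-1$ for $\ell\mid Np$. Here $\langle\ell\rangle$ acts by $\ell^k\epsilon(\ell)$ on forms of weight $k$ and character $\epsilon$. Fix a maximal ideal $\mc\subseteq\T^c$ containing the image $\I^c$ of $\I$, with preimage $\m\subseteq\T$. The diamond operators modulo $\m$ give an even character $\psi\omega^j$, where $\psi$ has modulus $N$, $\omega$ is the Teichm\"uller character and $0\leq j<p-1$. The hypotheses of \cite{BP} are:
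\begin{itemize}
\item \fk: $\psi$ has conductor $N$, and $\psi(p)\neq1$ if $j=1$;
\item \gor: $\Tm$ is Gorenstein;
\item \cgor: $\Tcm$ is Gorenstein.
\end{itemize}

Let $f$ be a classical eigenform of weight at least two in the family of $\mc$, with prime ideal $\p_f$. Let $\cO_f$ be the normalization of $\Tcm/\p_f$, with uniformizer $\varpi$, and write $t(\p_f)\in\cO_f$ for the eigenvalue of $t$ on $f$. We denote by $\mu(f,\omega^a)$ and $\lambda(f,\omega^a)$ the Iwasawa invariants of the $\omega^a$-branch of the $p$-adic $L$-function $L_p^+(f)$, with $\mu$ counted in powers of $\varpi$.

\begin{thm}[{\cite[Theorems 1.5, 3.12 and 3.14]{BP}}]
\label{thm:main}
Assume \fk\ and \gor. Then the two-variable $p$-adic $L$-function $L_p^+(\m)\in\Tm[[\Zpx]]$ is defined, specializes to $L_p^+(f)$ at every $\p_f$, and lies in $\I_\m[[\Zpx]]$.

Assume \cgor\ as well. Then $\I^c_{\mc}$ has a generator $\Leis$, and
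$$
\Leis \text{~~divides~~} L_p^+(\mc)
$$
in $\Tcm[[\Zpx]]$, where $L_p^+(\mc)$ is the image of $L_p^+(\m)$. In particular,
$$
\mu(f,\omega^a)\geq\ord_\varpi(\Leis(\p_f))
$$
for every $f$ in the family and every even $a$.
\end{thm}

The argument also gives the exact formula of \cite{BP} with a few more lines.

\begin{thm}[{\cite[Theorems 1.6 and 3.21]{BP}}]
\label{thm:meet}
Assume \fk, and that $U_p-1$ generates $\I^c_{\mc}$. Then \gor\ holds, and the $\omega^0$-branch of $L_p^+(\mc)$ is $U_p-1$ times a unit of $\Tcm[[1+p\Zp]]$. In particular, for every $f$ in the family,
$$
\lambda(f,\omega^0)=0 \quad\text{and}\quad \mu(f,\omega^0)=\ord_\varpi(a_p(f)-1).
$$
\end{thm}

\subsection{Mod $p$ multiplicity one}
The difficulty in Theorem \ref{thm:main} is a multiplicity one statement. One needs a module $X^*$, dual to the plus part of $\Lambda$-adic modular symbols, to be free over $\Tm$. Bella\"iche and Pollack obtain this by identifying $X^*$ with the dualizing module of $\Tm$. They use Ohta's Eichler--Shimura isomorphism for the tower of modular curves \cite{Ohta-towers}, in the form given by Fukaya and Kato \cite{FK}. Pollack and Wake \cite{PW} later gave a cleaner, axiomatic deduction of the theorem. The same identification is one of their axioms, and it is again supplied by Ohta's theorem. Thus both proofs depend on an integral $p$-adic comparison between \'etale cohomology and modular forms.

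We prove the freeness directly, in weight two and level $Np$. Let $E$ be the weight two Eisenstein series belonging to $\m$. There are three steps.
\begin{enumerate}
\item The map $T_0\colon F\mapsto a_0(F)E$ lies in the integral Hecke algebra. It is killed by $\I$, so modulo $p$ it lies in the socle.
\item The operator $T_0$ is non-zero on mod $p$ cohomology. Otherwise $E/p$ would have integral periods. It would then be an integral combination of logarithmic derivatives of modular units, and Gauss's lemma would make $a_1(E/p)=1/p$ integral.
\item Over an Artinian local Gorenstein ring, a vector which is not killed by the socle generates a free module. A dimension count finishes the proof.
\end{enumerate}
The divisibility then follows by evaluating on one boundary symbol.

Apart from Hida's control theorem for $\T$, which the earlier proofs also use, we quote only textbook facts about complex modular curves and $q$-expansions. No Galois representations or $p$-adic Hodge theory enter, and no result of \cite{BP} is assumed. We do not recover Ohta's description of $X^*$ when $\Tm$ fails to be Gorenstein. The theorems of \cite[\S\S4--5]{BP} on Selmer groups are independent of Theorem \ref{thm:main} and are not treated here.

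Most of the ingredients have a history. Constant terms are used to bound Eisenstein congruences in \cite{Mazur,Emerton}, and $T_0$ is the operator $r_0$ of \cite[\S2]{PW}. Its integrality rests on a lemma of Serre and Katz \cite{Serre,Katz}, for which we give a direct proof. The use of bounded denominators of modular units goes back to Kubert and Lang \cite{KL}. Much more precise results on Eisenstein periods than we need are in \cite{Stevens,Ohta-congruence}. That the path from $0$ to $\infty$ is a generator is the idea of Mazur's winding isomorphism \cite[II.18]{Mazur}, and once freeness is known our deductions are essentially those of \cite{BP} and \cite[\S2]{PW}. The contribution of this paper is the route to freeness through (1)--(3).

Section \ref{sec:symbols} sets up modular symbols and $p$-adic $L$-functions. Section \ref{sec:two} carries out steps (1) and (2), and section \ref{sec:analytic} proves the theorems. The standard control theorem for modular symbols is proved in the appendix.

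\section{Modular symbols and $p$-adic $L$-functions}
\label{sec:symbols}

\subsection{Hecke algebras}
We assume \fk\ throughout, and we fix an isomorphism $\C\cong\overline{\Q}_p$. Put $W=\Zp[\psi]$, which is unramified over $\Zp$, and $\Lambda=W[[1+p\Zp]]$. We replace $\T$ by its $\psi\omega^j$-component, which does not change $\Tm$. It is then a finite $\Lambda$-algebra generated by the $T_\ell$ and $U_\ell$, and $\langle\ell\rangle=\ell^2\psi(\ell)\kappa(\ell)$, where
$$
\kappa\colon\Zpx\to\Lambda^\times,\qquad \kappa(x)=x^{-2}\omega^j(x)[x/\omega(x)].
$$
Specialization to weight $k$ is the map $\Lambda\to W$ with $[x]\mapsto x^k$. In weight two its kernel is generated by $\pi=[1+p]-(1+p)^2$, and it sends $\psi\kappa$ to the even character $\chi=\psi\omega^{j-2}$. We always give $\chi$ the modulus $Np$. The space $M_2(Np,\chi)$ contains the eigenform
$$
E=\tfrac12L(-1,\chi)+\sum_{n\geq1}\Bigl(\sum_{d\mid n}\chi(d)d\Bigr)q^n ,
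$$
which is killed by $\I$ and has $a_0(E)\neq0$.

Recall that $S_k(\Gamma_1(Np))$ has a basis in $\Z[[q]]$ for $k\geq2$, and that $M_2(Np,\chi)$ has a basis in $W[[q]]$ \cite[\S12.3]{DI}. So the $W$-algebra $\T_2$ generated by the Hecke operators on $M_2(Np,\chi)$ is finite and free. Let $R$ be its local factor corresponding to $E$ modulo $p$, and let $R^c$ be the cuspidal quotient of $R$. Hida's control theorem \cite{Hida1,Hida2} says that $\Tm$ and $\Tcm$ are finite and free over $\Lambda$, with
$$
\Tm/\pi\Tm=R \quad\text{and}\quad \Tcm/\pi\Tcm=R^c .
$$
In particular $R^c\neq0$. Moreover, \gor\ holds if and only if $R$, or equivalently $R/pR$, is Gorenstein, and likewise for \cgor\ and $R^c$.

\subsection{Modular symbols}
Let $\Gamma=\Gamma_0(Np)$. Let $\Sigma$ be the semigroup of non-singular integer matrices $\gamma=\mat abcd$ with $Np\mid c$ and $(a,Np)=1$. Write $\Delta_0$ for the degree zero divisors on $\mathbb P^1(\Q)$, and $D_0=\{\infty\}-\{0\}$. If $V$ is a right $\Zp[\Sigma]$-module, then $\Sigma$ acts on $\Hom(\Delta_0,V)$ by $(\varphi|\gamma)(D)=\varphi(\gamma D)|\gamma$. The $\Gamma$-invariant maps are the modular symbols. They form the group $H^1_c(\Gamma,V)$ \cite[Proposition 4.2]{AS}, which we abbreviate to $H^1_c(V)$. The operator $U_\ell$ is $\sum_{b=0}^{\ell-1}\mat1b0\ell$, and $T_\ell$ has the extra term $\mat\ell001$. A superscript $+$ denotes the part fixed by $\iota=\mat100{-1}$.

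Let $k\geq2$ and let $\epsilon$ be a character modulo $Np^r$, $r\geq1$. The matrices in $\Sigma$ with $Np^r\mid c$ act on the space $\cP_{k-2}$ of complex polynomials of degree at most $k-2$ by
$$
(\gamma P)(z)=\epsilon(a)(a+cz)^{k-2}P\Bigl(\frac{b+dz}{a+cz}\Bigr).
$$
The classical Eichler--Shimura theorem (see \cite[Chapter 5]{Eigenbook}) gives an isomorphism of Hecke-modules
\begin{equation}
\label{eqn:ES}
H^1_c(\Gamma_0(Np^r),\cP_{k-2}^\vee)\cong M_k(Np^r,\epsilon)\oplus S_k(Np^r,\epsilon),
\end{equation}
in which each eigenspace of $\iota$ contains one copy of $S_k(Np^r,\epsilon)$.

An ordinary cuspidal eigenform $f$ therefore has a plus eigensymbol $\varphi_f^+$, unique up to a scalar. As in \cite{BP}, it is normalized so that its values on polynomials mapping $\Zp$ to $\Zp$ are integral, and one of them is a unit. The $p$-adic $L$-function of $f$, well defined up to a unit, is the measure on $\Zpx$ given by
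\begin{equation}
\label{eqn:Lf}
L_p^+(f)(b+p^n\Zp)=a_p(f)^{-n}\,\varphi_f^+(\{\infty\}-\{b/p^n\})(1).
\end{equation}

\subsection{Measures and two-variable $p$-adic $L$-functions}
Let $\MM=\Lambda[[\Zp]]$ be the module of $\Lambda$-valued measures on $\Zp$, with $\Sigma$ acting by
$$
(\nu|\gamma)(h)=\psi(a)\int\kappa(a+cz)\,h\Bigl(\frac{b+dz}{a+cz}\Bigr)d\nu(z).
$$
We write $\delta_z$ for the Dirac measure at $z$. The map $\delta_{(x,y)}\mapsto\kappa(x)\delta_{y/x}$ identifies $H^1_c(\MM)$ with the $\psi\omega^j$-component of the space used in \cite{BP}, whose symbols take values in measures on $\Zpx\times\Zp$.

Put $\beta_{b,n}=\mat1b0{p^n}$, so that $U_p^n=\sum_{b \bmod p^n}\beta_{b,n}$. This matrix pushes measures forward along $z\mapsto b+p^nz$. Hence every measure-valued symbol $\Phi$ satisfies
\begin{equation}
\label{eqn:Up}
(\Phi|U_p^n)(D)(b+p^n\Zp)=\Phi(\beta_{b,n}D)(\Zp).
\end{equation}

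Let $W(\chi)$ be $W$ with $\gamma$ acting by $\chi(a)$. The following control theorem is proved in the appendix. Its hypothesis always holds, by Proposition \ref{prop:T0} below, whose proof involves no modular symbols.

\begin{prop}
\label{prop:control}
Suppose $\chi\neq1$. Then $H^1_c(\MM)^{\ord}$ is a $\T$-module which is finite and free over $\Lambda$, and taking total mass induces a Hecke-equivariant isomorphism
$$
H^1_c(\MM)^{\ord}\otimes_\Lambda\Lambda/\pi\cong H^1_c(W(\chi))^{\ord}.
$$
\end{prop}

Set $X=(H^1_c(\MM)^{\ord})^+_\m$ and $X^*=\Hom_\Lambda(X,\Lambda)$. For $U\subseteq\Zp$ compact and open, define $\cL(U)\in X^*$ by
$$
\cL(U)(\Phi)=\Phi(D_0)(U).
$$
If $X^*$ is free of rank one over $\Tm$, a choice of basis turns $\cL$ into a $\Tm$-valued measure. Its restriction to $\Zpx$ is by definition $L_p^+(\m)$, as in \cite[Appendix A]{BP}. Another basis changes it by a unit of $\Tm$.

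\subsection{The Eisenstein symbol}
The next lemma is a special case of the description of boundary symbols in \cite{BD}.

\begin{lemma}
\label{lemma:B}
There is a symbol $B\in X$ which is killed by $\I$ and has $B(D_0)=\delta_0$.
\end{lemma}

\begin{proof}
The stabilizer of the cusp $0$ in $\Gamma$ fixes $\delta_0$. So there is a unique $\Gamma$-invariant map $B$ on all divisors which is supported on the orbit $\Gamma\cdot0$ and has $B(\{0\})=-\delta_0$. This orbit consists of the reduced fractions $u/v$ with $(v,Np)=1$, and
$$
B(\{u/v\})=-\psi(v)\kappa(v)\delta_{-u/v}.
$$
The complement of the orbit is stable under $\Sigma$, so it suffices to compute $\iota$ and the Hecke operators at $\{0\}$. The matrices $\iota$ and $\mat100\ell$ each give $-\delta_0$. If $\ell\mid Np$, the other terms of $U_\ell$ give $0$. If $\ell\nmid Np$, the other $\ell$ terms of $T_\ell$ each give $-\psi(\ell)\kappa(\ell)\delta_0$. Thus $B$ is fixed by $\iota$ and killed by $\I$, and its restriction to $\Delta_0$ is the required symbol.
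\end{proof}

We have $\Tm=\Lambda+\I_\m$, and $\Lambda$ acts faithfully on $B$. Hence $\Tm=\Lambda\oplus\I_\m$, and $B|t=\eis(t)B$, where $\eis\colon\Tm\to\Lambda$ is the projection.

\section{Eisenstein series of weight two}
\label{sec:two}

No Gorenstein hypothesis is made in this section.

\subsection{Constant terms}

\begin{lemma}[Serre, Katz]
\label{lemma:SK}
Let $s\geq1$. If some $F\in M_2(Np,\chi)$ has $q$-expansion in $1+p^sW[[q]]$, then $\chi(d)d^2\equiv1\pmod{p^s}$ for all $d$ prime to $Np$.
\end{lemma}

\begin{proof}
All congruences are modulo $p^s$. The form $g=F\Delta\in S_{14}(Np,\chi)$ is congruent to $\Delta=\sum\tau(n)q^n$. The forms $g|T_\ell$ lie in the finitely generated $W$-module $S_{14}(Np,\chi)\cap W[[q]]$. So among the infinitely many primes in the class of $d$ modulo $Np^s$, there are two, $\ell\neq\ell'$, with $g|T_\ell\equiv g|T_{\ell'}$. The coefficients of $q$ give $\tau(\ell)\equiv\tau(\ell')$, and those of $q^\ell$ then give
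\[
\tau(\ell^2)+\chi(\ell)\ell^{13}\equiv\tau(\ell)\tau(\ell')\equiv\tau(\ell)^2=\tau(\ell^2)+\ell^{11}.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:T0}
There is an element $T_0\in\T_2$ with $F|T_0=a_0(F)E$ for all $F\in M_2(Np,\chi)$. Moreover, $\chi\neq1$.
\end{prop}

\begin{proof}
A weight two form is determined by its coefficients $a_n(F)=a_1(F|T_n)$ for $n\geq1$. So $a_1(F|t)$ is a perfect pairing between $\T_2[1/p]$ and the forms with coefficients in $W[1/p]$. Let $T_0\in\T_2[1/p]$ represent the functional $a_0$. For $n\geq1$ we have
$$
a_n(F|T_0)=a_1(F|T_nT_0)=a_0(F|T_n)=a_0(F)a_n(E),
$$
and thus $F|T_0=a_0(F)E$.

Let $s\geq0$ be minimal with $p^sT_0\in\T_2$, and suppose $s>0$. Then $p^sT_0$ is part of a basis of $\T_2$, so some $W$-linear map $\T_2\to p^sW$ sends it to $p^s$. The corresponding form lies in $1+p^sW[[q]]$. By Lemma \ref{lemma:SK}, the character $\chi\omega^2=\psi\omega^j$ is trivial. So $N=1$ and $\chi=\omega^{-2}$, and taking $d=1+p$ shows that $s=1$.

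It remains to exclude this case and the case $\chi=1$. Since $R^c\neq0$, no element of $\T_2$ can kill all cuspforms and act on $E$ by a unit. In the case just found, $pT_0$ would be such an element, because
$$
p\,a_0(E)=-\tfrac14\,pB_{2,\omega^{-2}}\equiv-\tfrac14\sum_{d=1}^{p-1}\omega^{-2}(d)d^2\equiv\tfrac14\pmod p .
$$
Hence $s=0$. If $\chi=1$, then $N=1$ and $a_0(E)=(p-1)/24$, so $T_0$ would be such an element.
\end{proof}

\subsection{Periods}
Write $\Gamma_1=\Gamma_1(Np)$ and $\sigma=\mat1101$. A form $F\in M_2(\Gamma_1)$ is determined by its class
$$
[F]\in H^1(\Gamma_1,\C)=\Hom(\Gamma_1,\C),\qquad [F](\gamma)=\int_{z_0}^{\gamma z_0}F(z)\,dz .
$$
Note that $[F](\sigma)=a_0(F)$. By Eichler--Shimura, $H^1(\Gamma_1,\C)$ is the direct sum of the space of these classes and the space of classes of antiholomorphic cuspforms. The latter is isomorphic to $S_2(\Gamma_1)$ as a Hecke-module.

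\begin{lemma}
\label{lemma:unit}
Let $G$ lie in the Eisenstein subspace of $M_2(\Gamma_1)$. If $[G]$ takes values in $\Zpbar$, then $a_1(G)\in\Zpbar$.
\end{lemma}

\begin{proof}
As in the Manin--Drinfeld theorem, the Eisenstein classes form a subspace defined over $\Q$, namely the kernel of $T_\ell-1-\ell$ for a prime $\ell\equiv1\pmod{Np}$. Its integral points are a direct summand of $H^1(\Gamma_1,\Z)$. So $G$ is a $\Zpbar$-linear combination of Eisenstein series with periods in $\Z$, and we may assume that $G=\sum a_nq^n$ itself has periods in $\Z$. Then $a_0\in\Z$. Put
$$
v=\exp\Bigl(\sum_{n\geq1}\frac{a_n}{n}q^n\Bigr)=1+a_1q+\cdots \quad\text{and}\quad u=q^{a_0}v .
$$
Since $du/u=2\pi i\,G(z)\,dz$, the function $u$ is $\Gamma_1$-invariant and meromorphic at the cusps. It has no zeros or poles on the upper half plane. Thus $u\Delta^m$ and $u^{-1}\Delta^m$ lie in $S_{12m}(\Gamma_1)$ for large $m$.

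This space has a basis in $\Z[[q]]$, and $\Delta/q$ is a unit of $\Z[[q]]$. So $v$ and $v^{-1}$ have bounded coefficients in a finite extension of $\Q_p$. By Gauss's lemma, the supremum $\|\cdot\|$ of the $p$-adic absolute values of the coefficients is multiplicative on such series. Hence $\|v\|\,\|v^{-1}\|=1$. Both series have constant term $1$, so both norms equal $1$, and $|a_1|_p\leq1$.
\end{proof}

\begin{prop}
\label{prop:nonzero}
The operator $T_0$ is non-zero on $X/(p,\pi)X$.
\end{prop}

\begin{proof}
Let $H$ be the $\chi$-eigenspace for the diamond operators in $H^1(\Gamma_1,W)$. It is a direct summand, as $p\nmid\varphi(Np)$. For $c\in H$ we have
\begin{equation}
\label{eqn:T0}
c|T_0=c(\sigma)[E].
\end{equation}
Indeed, this may be checked over $\C$. It holds for $c=[F]$ by Proposition \ref{prop:T0}, and both sides vanish on antiholomorphic cuspforms.

Intersection with the path from $0$ to $\infty$ is an integral class. It is $\pm1$ on the loops around these two cusps and $0$ on the loops around all others. The group $(\Z/Np\Z)^\times/\{\pm1\}$ acts freely on the orbit of the cusp $\infty$, and this orbit does not contain $0$. So the projection $c\in H$ of this class has $c(\sigma)=\pm2/\varphi(Np)$, which is a unit. Lemma \ref{lemma:unit}, applied to $E/p$, shows that $[E]\notin pH$. By \eqref{eqn:T0}, the operator $T_0$ on $H$ has rank one and is non-zero modulo $p$.

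Poincar\'e duality, twisted by the Atkin--Lehner involution $w_{Np}$, is a perfect pairing between $H^1_c(\Gamma_1,W)$ and $H^1(\Gamma_1,W)$ for which the Hecke and diamond operators are self-adjoint. It identifies $H^1_c(W(\chi))$ with the dual of $H$. So on $H^1_c(W(\chi))$ too, $T_0$ has rank one and is non-zero modulo $p$.

By Proposition \ref{prop:control}, $X/\pi X$ is a direct summand of this Hecke-module. It contains the image of $B$, which takes the value $1$ at $D_0$, and on which $T_0$ acts by $a_0(E)\neq0$. Having rank one, $T_0$ must kill the complementary summand. It is therefore non-zero modulo $p$ on $X/\pi X$.
\end{proof}

\section{Analytic results}
\label{sec:analytic}

\subsection{Freeness}

\begin{thm}
\label{thm:free}
Under \gor, the $\Tm$-module $X^*$ is free of rank one.
\end{thm}

\begin{proof}
The ring $A=\Tm/(p,\pi)=R/pR$ is Artinian, local and Gorenstein, so it has a unique minimal non-zero ideal, its socle. The maximal ideal of $A$ is generated by $\I$, which kills $E$ and hence $T_0$. So $T_0$ lies in the socle, and thus in every non-zero ideal of $A$.

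Let $Y=X^*/(p,\pi)X^*$, the dual of $X/(p,\pi)X$. By Proposition \ref{prop:nonzero}, there is $y\in Y$ with $T_0y\neq0$. The annihilator of $y$ does not contain $T_0$, so it is zero. On the other hand, \eqref{eqn:ES} gives
$$
\dim_{W/p}Y\leq\dim_{\C}M_2(Np,\chi)_\m=\dim_{W/p}A .
$$
So $y$ is a basis of $Y$ over $A$. A lift of $y$ defines a map $\Tm\to X^*$ of finite free $\Lambda$-modules. It is an isomorphism modulo $(p,\pi)$, and hence an isomorphism.
\end{proof}

\begin{prop}
\label{prop:L}
Suppose that $X^*$ is free of rank one over $\Tm$. Then $e=\cL(\Zp)$ is a basis, and with this choice of basis:
\begin{enumerate}
\item $L_p^+(\m)$ takes values in $\I_\m$;
\item $L_p^+(\m)$ has total mass $1-U_p^{-1}$;
\item $L_p^+(\m)$ specializes at each $\p_f$ to $L_p^+(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $e=ty$ with $y$ a basis. Then $1=e(B)=\eis(t)\,y(B)$, so $t$ is a unit of the local ring $\Tm$, and $e$ is a basis. Write $\cL(U)=L(U)e$. Evaluating at $B$ gives
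$$
\eis(L(U))=\delta_0(U),
$$
which is $0$ for $U\subseteq\Zpx$. This proves (1). Since $\beta_{0,1}D_0=D_0$, formula \eqref{eqn:Up} gives $U_pL(p\Zp)=L(\Zp)=1$, which proves (2).

For (3), let $f$ have weight $k$ and level $Np^r$. Let $\Phi_f$ be the element $te\mapsto t(\p_f)$ of $\Hom_\Lambda(X^*,\cO_f)=X\otimes_\Lambda\cO_f$. It is a plus symbol with values in $\cO_f$-valued measures, it has the eigenvalues of $f$, and $\Phi_f(D_0)(U)=L(U)(\p_f)$. Restricting its values to polynomials of degree at most $k-2$ gives a classical plus eigensymbol of level $Np^r$. That symbol is integral, and it takes the value $L(\Zp)(\p_f)=1$ at $D_0$ and the polynomial $1$. It is therefore a correctly normalized $\varphi_f^+$. By \eqref{eqn:Up} and \eqref{eqn:Lf}, the restriction of $\Phi_f(D_0)$ to $\Zpx$ is $L_p^+(f)$.
\end{proof}

\subsection{Principality of the Eisenstein ideal}
The first part of the next lemma is due to Ohta \cite{Ohta-companion}; see also \cite[\S2]{PW}.

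\begin{lemma}
\label{lemma:principal}
Under \gor\ and \cgor, the ideal $\I_\m$ is principal. If $\I^c_{\mc}$ is principal, then \gor\ holds.
\end{lemma}

\begin{proof}
We first check that $E$ spans the Eisenstein part of $M_2(Np,\chi)_\m$. The Eisenstein subspace of $M_2(Np,\chi)$ is spanned by series $E_{\chi_1,\chi_2}(tz)$ with $T_\ell$-eigenvalues $\chi_1(\ell)+\chi_2(\ell)\ell$. Here $\chi_i$ is primitive of conductor $f_i$, $\chi_1\chi_2=\chi$ and $tf_1f_2\mid Np$ \cite[\S4.6]{DS}. These characters have order prime to $p$. By independence of characters, a pair can contribute at $\m$ only if $\{\chi_1,\chi_2\omega\}=\{1,\chi\omega\}$. If $\chi_1=1$, then $N\mid f_2$ and $t\mid p$, and the ordinary part of the span is the line through $E$. Otherwise $\chi_2=\omega^{-1}$, which forces $j=1$, $\chi_1=\psi$ and $t=1$. The $U_p$-eigenvalue is then $\psi(p)\not\equiv1\pmod p$, so this series does not contribute.

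Let $I=\I R$ be the annihilator of $E$ in $R$, and let $J=\ker(R\to R^c)$. We have just shown that $I\cap J=0$, so $I$ kills $J$. Conversely, an element of $R$ which kills $T_0\in J$ kills $E$. Thus $I\cong\Hom_R(R^c,R)$. If $R$ and $R^c$ are Gorenstein, then
$$
I\cong\Hom_R(R^c,\Hom_W(R,W))\cong\Hom_W(R^c,W)\cong R^c .
$$
Since $\Tm=\Lambda\oplus\I_\m$, we have $\I_\m/\pi\I_\m=I$. So $\I_\m$ is principal by Nakayama's lemma.

If $\I^c_{\mc}$ is principal, then so is $I$, which is isomorphic to its image in $R^c$. The Artinian ring $R/pR$ then has principal maximal ideal, and so is Gorenstein.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Theorem \ref{thm:free} together with Proposition \ref{prop:L}. Under \cgor, Lemma \ref{lemma:principal} provides the generator $\Leis$. The image of $L_p^+(\mc)$ in $(\Tcm/\Leis)[[\Zpx]]$ is zero. So on each branch, all of its power series coefficients are multiples of $\Leis$, which is the divisibility. Specializing at $\p_f$, we find that the constant $\Leis(\p_f)$ divides every branch of $L_p^+(f)$.
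\end{proof}

\begin{remark}
Suppose that $\Tcm$ has rank one over $\Lambda$. Then $R/pR$ has dimension two over $W/p$, so both Gorenstein hypotheses hold. By work of Wiles and Ohta (see \cite{Ohta-congruence}), $\Leis$ can then be taken to be a Kubota--Leopoldt $p$-adic $L$-function. For $N=1$, Theorem \ref{thm:main} becomes the divisibility by the $p$-adic zeta function stated in \cite[Theorem 1.1]{BP}.
\end{remark}

\subsection{When the bounds meet}
Whenever $X^*$ is free of rank one, Proposition \ref{prop:L} shows that $L_p^+(f)$ has total mass $1-a_p(f)^{-1}$. This gives the upper bound
$$
\mu(f,\omega^0)\leq\ord_\varpi(a_p(f)-1),
$$
which agrees with the lower bound when $U_p-1$ generates $\I^c_{\mc}$.

\begin{proof}[Proof of Theorem \ref{thm:meet}]
Lemma \ref{lemma:principal} gives \gor. By the first assertion of Theorem \ref{thm:main}, the $\omega^0$-branch of $L_p^+(\mc)$ equals $(U_p-1)h$ for some $h\in\Tcm[[1+p\Zp]]$. Let $h_0\in\Tcm$ be the total mass of $h$. Proposition \ref{prop:L}(2) gives
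$$
(U_p-1)(h_0-U_p^{-1})=0 .
$$
No cuspidal eigenform is killed by $\I$, so $a_p(f)\neq1$ for every $f$ in the family. In particular $U_p-1\neq0$ in $\Tcm$, and so $h_0-U_p^{-1}\in\mc$. Thus $h_0$ is a unit, and hence so is $h$. The values of $\lambda$ and $\mu$ follow by specialization.
\end{proof}

\appendix

\section{The control theorem}

Results of this kind go back to Hida \cite{Hida2} and to Greenberg and Stevens \cite{GS}. We prove the integral statement used above.

\begin{proof}[Proof of Proposition \ref{prop:control}]
The modules $\MM$ and $\MM/\pi$ are inverse limits of finite $\Sigma$-modules, and $\Delta_0$ is finitely generated over $\Z[\Gamma]$. So their spaces of symbols are compact, and the projector $\lim U_p^{n!}$ onto the ordinary part is defined.

By Poincar\'e duality, $H^2_c(\MM)$ is the module of coinvariants $\MM_\Gamma$. The matrix $\mat1101$ acts on $\Lambda[[\Zp]]$ by translation. So all $\delta_z$ have the same image in $\MM_\Gamma$, and this image generates it over $\Lambda$. Now $\delta_0|\gamma=\psi(a)\kappa(a)\delta_{b/a}$, and $\psi(a)\kappa(a)-1$ is a unit when $\chi(a)\neq1$. Hence $H^2_c(\MM)=0$, and we get an exact sequence
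$$
0\to H^1_c(\MM)\xrightarrow{\ \pi\ }H^1_c(\MM)\to H^1_c(\MM/\pi)\to0 .
$$

Next consider the total mass map $H^1_c(\MM/\pi)^{\ord}\to H^1_c(W(\chi))^{\ord}$. If it sends $\Phi$ to $\varphi$, then \eqref{eqn:Up} gives
$$
\Phi(D)(x+p^n\Zp)=(\varphi|U_p^{-n})(\beta_{x,n}D)\qquad(x\in\Z,\ n\geq0),
$$
so the map is injective. Conversely, for an ordinary $\varphi$ this formula defines measures $\Phi(D)$, since $\beta_{x+bp^n,n+1}=\beta_{b,1}\beta_{x,n}$. For $\gamma=\mat abcd\in\Gamma$ and $x'\equiv(b+dx)/(a+cx)\pmod{p^n}$, we have $\beta_{x,n}\gamma=\gamma'\beta_{x',n}$, where $\gamma'\in\Gamma$ has upper left entry $a+cx$. Therefore
$$
(\Phi|\gamma)(D)(x'+p^n\Zp)=\chi(a)\,(\varphi|U_p^{-n})(\gamma'\beta_{x',n}D)=\Phi(D)(x'+p^n\Zp).
$$
So $\Phi$ is a modular symbol, and its ordinary projection maps to $\varphi$. This proves the isomorphism. The compact $\Lambda$-module $H^1_c(\MM)^{\ord}$ has no $\pi$-torsion, and its quotient by $\pi$ is finite and free over $W$. It is thus finite and free over $\Lambda$ by Nakayama's lemma.

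Finally, let $t$ be a polynomial over $\Lambda$ in the Hecke operators which vanishes in $\T$, and let $\Phi$ be ordinary. Take $k\geq2$ with $k\equiv j\pmod{p-1}$. Specializing $\Phi$ to weight $k$ and restricting to $\cP_{k-2}$ gives an ordinary classical symbol, which $t$ kills by \eqref{eqn:ES}. So each $(\Phi|t)(D)(\Zp)\in\Lambda$ vanishes in infinitely many weights, and is zero. The same applies to $\Phi|U_p^{-n}$ for all $n$, and \eqref{eqn:Up} then gives $\Phi|t=0$. Thus the Hecke action factors through $\T$.
\end{proof}

\end{document}
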